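# Confirmatory adaptive designs for time-to-event outcomes without a disease model: impossibility results and optimal tests

Claude

*Autonomous unpublished manuscript*

## Abstract

Interim decisions in survival trials draw on progression and other data from patients who are still alive. Bauer and Posch showed that this invalidates the usual adaptive tests. The known remedies discard observed deaths, are conservative, or restrict the surrogate data, for instance by a Markov model. We determine what is possible without such a restriction.

First, a uniformly valid test that exhausts its level under two end dates gains no power from the deaths of first-stage patients between these dates. This holds however weak the unmodelled prognostic information is. Second, we characterise valid tests in finite samples. For two-stage designs we determine the attainable local power and construct optimal tests.

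Third, we give a test of the marginal one-sided hypothesis that uses all events and keeps its level in finite samples under any number of unplanned changes to recruitment and follow-up. As $\alpha\to0$, its largest loss of local power against the fixed-design log-rank test is $(4\log z+O(1))/(\sqrt{2\pi}\,z)$, where $z=\Phi^{-1}(1-\alpha)$. No valid test has a smaller leading term. Without surrogate data the constant 4 becomes 2.

**Keywords:** Bauer–Posch problem, conditional error, log-rank test, patient-wise separation, survival analysis

## 1 Introduction

The standard adaptive tests for a time-to-event endpoint combine increments of the log-rank statistic [1, 2]. Bauer and Posch [3] pointed out that these tests lose their level when design changes use prognostic information on patients who are still at risk.

Three kinds of remedy have been developed. Patient-wise separation [4–7] fixes the follow-up of the first cohort in advance and ignores its later events. Magirr et al. [8] include these events and raise the critical value to cover an investigator who can foresee them, a worst case that they regard as unrealistic. The third approach restricts the interim information, for example to a categorical surrogate [9]. Danzer et al. [10] use a Markov multi-state model to test the joint distribution of several endpoints. They name marginal hypotheses and non-Markov models as goals for further work. Schmidt and Danzer [11] treat overall survival (OS) marginally, again under the Markov assumption. Anytime-valid methods [12, 13] address optional stopping rather than recruitment steered by surrogates.

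The question behind this work is whether a better test could avoid all three drawbacks, and if not, what the best compromise is. We are not aware of an earlier result that bounds the power of all valid tests. We prove the following.

1. The drawbacks cannot all be avoided, even if the unmodelled information changes the hazard by an arbitrarily small factor (Theorem 3).
2. Without a model, protection against perfect foresight is necessary. This leads to a characterisation of valid tests (Theorem 1), and to a complete class and optimal tests for two-stage designs (Theorem 4).
3. Marginal hypotheses on several endpoints can be tested under unrestricted adaptation, with no disease model and in finite samples (Theorem 2). For small $\alpha$ the power loss of this test is minimal, including its constant (Theorem 5).

Several tools are borrowed. Hiding information in a continuous variable is familiar from [14, 15]. The characterisation builds on the conditional error principle [16] and on martingale representations of sequential tests [17]. Monotone evidence processes protect against finer filtrations in [18]. Our test combines betting on treatment labels [19], normal mixtures [20] and averaging over an unknown location [21]. The optimal two-stage test has the running-maximum form of [22], and the lower bound in Theorem 5 uses truncated second moments [23].

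Section 2 gives an example and Section 3 the framework. Section 4 constructs valid tests. Sections 5 and 6 treat two-stage and unrestricted designs, and a discussion follows. Formal statements and proofs are in the Appendix.

## 2 Main application example: PFS & OS

Consider a trial of OS whose investigators see progression-free survival (PFS) and laboratory values at an interim analysis. We borrow the event counts from Section 4.2 of the preprint of [8] and read them as expected values. The plan calls for 248 deaths, 151 among patients recruited before the interim analysis and 97 among later patients. An extension would give 350 deaths, with 199 and 151 in the two cohorts.

Suppose a valid test uses its full level under both designs. By Theorem 3, its power after the extension is at most that of a log-rank test with $151+151=302$ deaths. If the test also loses no power under the original plan, the bound is
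$$\big(151+\sqrt{97\cdot151}\big)^2/248\approx298$$
deaths, which the method of Irle and Schäfer [5] attains. No such test can make use of the 48 additional deaths in the first cohort.

To use them, part of the level must be reserved for the later date. Section 5 shows how to do so optimally. If the candidate designs cannot be listed in advance, the test of Section 4 applies, to OS and PFS alike.

## 3 General framework

### 3.1 Trials and adaptation rules

Calendar time is $t\in[0,1]$, and at most $n$ patients are recruited. Patient $i$ has a treatment indicator $Z_i$, a baseline measurement $W_i\in[0,1)$ and a disease history $X_i$. The history takes values in a standard Borel space and is revealed gradually. The records $(Z_i,W_i,X_i)$ are independent with common law $P$, where $P(Z=1)=1/2$. We put $\varepsilon_i=2Z_i-1$.

The endpoint $T_i\in(0,\infty]$ is an event time recorded in $X_i$. We call the event death. A patient who entered at date $R_i$ has follow-up $s_i(t)=(t-R_i)_+$ at date $t$. The data on an enrolled patient are $R_i$, $Z_i$, $W_i$ and the history up to $s_i(t)$.

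A *rule* determines entry dates $R_1\le\dots\le R_n$ in $[0,1]\cup\{\infty\}$ and an end date $\tau\le1$ that is not earlier than any finite $R_i$. The value $\infty$ means that the patient is not recruited. A rule may use external information $\xi$, independent of the records. Let $\mathcal G_k$ be generated by $\xi$ and the first $k$ complete records.

- A rule is *prescient* if each $R_i$ is $\mathcal G_{i-1}$-measurable and $\tau$ is a function of $\xi$ and the complete records of the recruited patients.
- It is *feasible* if, in addition, the events $\{R_i\le t\}$ and $\{\tau\le t\}$ are decided from $\xi$ and the data available at date $t$.

A *test* $\varphi_n$ is a measurable $\{0,1\}$-valued function of $\tau$ and the data at $\tau$. As adaptations are unplanned, one test must serve for all rules. We consider the marginal hypothesis
$$H_0:\quad P(T>s\mid Z=1)\le P(T>s\mid Z=0)\quad\text{for all }s,$$
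and write $H_0^=$ for the case of equality. Throughout, $0<\alpha<1/2$ and $z=\Phi^{-1}(1-\alpha)$.

### 3.2 Level and power

Fix a distribution function $F$ whose hazard $\lambda$ is at most $\bar\lambda$ on $[0,1]$, with cumulative hazard $\Lambda$. Let $\mathcal A_{n,\theta}$ contain all laws under which $T$ has hazard $\lambda(s)(1-\varepsilon\theta/\sqrt n)$ on $[0,1]$ in arm $\varepsilon$. Let $P^\circ_{n,\theta}$ be a member in which $X$ records only survival and $W$ is uniform and independent of $(Z,T)$. We write $P^\circ$ for the version with $T\sim F$ in both arms.

A *fixed design* $d$ consists of an end date $\tau_d$ and a nondecreasing right-continuous accrual function $G:[0,\tau_d]\to[0,1]$. Patient $i$ enters at $\inf\{r:G(r)\ge i/n\}$. The information is
$$I_d(t)=\int_{[0,t]}F(t-r)\,dG(r),\qquad I_d=I_d(\tau_d),$$
so that about $nI_d$ deaths are expected.

Let $\beta_{n,d}(\theta)$ be the power of $\varphi_n$ under $d$ and $P^\circ_{n,\theta}$. If $d$ is known in advance, the best limiting power is $\Phi(\theta\sqrt{I_d}-z)$, and the log-rank test attains it [24]. A test is *lossless at $d$* if it attains this limit for some $\theta>0$. The tests constructed below use only labels and survival data, so their power under a fixed design is the same throughout $\mathcal A_{n,\theta}$.

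The impossibility results require the level only on small parts of $H_0^=$. Let $\mathcal N$ contain the laws in which $X$ records only survival, $(W,T)$ is independent of $Z$, $W$ is uniform and $T\sim F$. For $0<\eta<1$, let $\mathcal N_\eta\subset\mathcal N$ contain those for which the density of $(W,T)$ relative to the product of its marginals lies in $[1-\eta,1+\eta]$. In $\mathcal N_\eta$, knowing $W$ changes the hazard by a factor of at most $(1+\eta)/(1-\eta)$. The two arms are identical in all these laws, so the results also apply to joint hypotheses such as that of [10].

A sequence of tests has *asymptotic level $\alpha$* over given sets of laws and rules if
$$\limsup_{n\to\infty}\ \sup_{P,\ \text{rule}}P(\varphi_n=1)\le\alpha .$$

## 4 Construction of valid tests

### 4.1 A conditional error principle in two time scales

Consider nonnegative measurable functions $A_k(t)$, $0\le k\le n$, of a date $t$ and of the entry dates $r_1\le\dots\le r_k$ and records of $k$ patients. We call them a *spending martingale* for $P$ if the following hold.

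- **(S1)** $A_k(t)$ uses the records only as far as they are known at date $t$.
- **(S2)** $A_k(t)$ is nondecreasing in $t$, and $A_0(1)\le\alpha$.
- **(S3)** For each $t$ and each entry date $r_{k+1}\ge r_k$, the $P$-average of $A_{k+1}(t)$ over the new record is at most $A_k(t)$.

Here $r_0=0$. The family *covers* a test if rejection at date $t$ with $k$ patients implies $A_k(t)\ge1$.

Thus $A_0$ is an error spending function, which each new patient updates by a bet that is at most fair. By Theorem 1, every covered test is valid. Conversely, if dates are discrete and the relation between $W$ and the history is unspecified, every valid test of the histories is covered.

### 4.2 A log-rank test in order of entry

Let
$$\hat\Lambda_i(s)=\sum_{j<i}\frac{\mathbb 1\{T_j\le s\}}{\#\{l<i:T_l\ge T_j\}}$$
be the pooled Nelson–Aalen estimator of the patients who precede patient $i$. Define
$$a_i(t)=\hat\Lambda_i(T_i\wedge s_i(t))-\mathbb 1\{T_i\le s_i(t)\},$$
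$$S(t)=\frac1{\sqrt n}\sum_{i=1}^n\varepsilon_ia_i(t),\qquad V(t)=\frac1n\sum_{i=1}^na_i(t)^2 .$$
Earlier patients have at least as much follow-up as patient $i$. Hence these quantities can be computed at date $t$.

Let $\nu$ be the law of $z|N(0,1)|$ and put
$$e(s,v)=\int e^{\vartheta s-\vartheta^2v/2}\,\nu(d\vartheta)=\frac{2}{\sqrt{1+z^2v}}\exp\Big(\frac{z^2s^2}{2(1+z^2v)}\Big)\Phi\Big(\frac{zs}{\sqrt{1+z^2v}}\Big).$$
The proposed test is
$$\varphi_n^*=\mathbb 1\{\mathcal E\ge1/\alpha\},\qquad \mathcal E=\int_0^\tau e(S(t),V(t))\,dt. \tag{1}$$
By Theorem 2 it has level $\alpha$ for every $n$, every law in $H_0$ and every prescient rule. With several endpoints, Holm's procedure applied to the values $1/\mathcal E$ controls the familywise error rate in the strong sense.

## 5 Two-stage adaptive designs

At an interim date $t_0$, one design is chosen from a finite menu of fixed designs. They share the accrual function on $[0,t_0]$, which defines the first cohort, and all end after $t_0$. Let $t_1<\dots<t_J$ be the distinct end dates and write $\tau_d=t_{j(d)}$. The two cohorts carry the information
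$$u_j=\int_{[0,t_0]}F(t_j-r)\,dG(r),\qquad v_d=I_d-u_{j(d)} .$$
We assume $0<u_1<\dots<u_J$.

### 5.1 Late events and exhaustion of the level

Take a menu of two designs with $\tau_d<\tau_{d'}$. Suppose that a test has asymptotic level $\alpha$ over some $\mathcal N_\eta$ and exhausts this level under each design. Theorem 3 shows that
$$\limsup_n\beta_{n,d'}(\theta)\le\Phi\big(\theta\sqrt{u_1+v_{d'}}-z\big). \tag{2}$$
The information $u_2-u_1$ is lost completely. If the test is also lossless at $d$, then
$$\limsup_n\beta_{n,d'}(\theta)\le\Phi\Big(\theta\,\frac{u_1+\sqrt{v_dv_{d'}}}{\sqrt{u_1+v_d}}-z\Big). \tag{3}$$
Patient-wise separation with suitable weights attains each bound. Neither bound depends on $\eta$.

The role of $W$ can be played by the time of progression. Let $\lambda=0$ on $[0,\delta]$, let the first cohort enter by $t_0-\delta$, and let each patient progress at time $\delta W$. Then $P^\circ$ is a Markov illness-death model, and $\mathcal N_\eta$ consists of small perturbations of its post-progression hazard. In this setting, (2) holds with PFS and OS data alone as soon as the test must tolerate an arbitrarily small departure from the Markov property.

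### 5.2 A complete class and optimal tests

Now assume that all $v_d>0$. Let $B$ be a Brownian motion, with drift $\theta$ under $\mathbb E_\theta$, and put $B_j=B(u_j)$. A *conditional error process* is a sequence
$$0\le A_1\le\dots\le A_J\le1,\qquad A_j=A_j(B_1,\dots,B_j),\qquad\mathbb E_0A_J\le\alpha .$$
We call it continuous if each function $A_j$ is. Rejecting when the second cohort's $p$-value is at most $A_{j(d)}$ gives the power
$$\beta_d^A(\theta)=\mathbb E_\theta\,\psi_{d,\theta}(A_{j(d)}),\qquad\psi_{d,\theta}(a)=\Phi\big(\theta\sqrt{v_d}+\Phi^{-1}(a)\big). \tag{4}$$
By Theorem 4, every valid test is asymptotically dominated by such a process. Conversely, every continuous process is realised by a test with level $\alpha$ in finite samples.

The optimal process can be computed. Fix $\theta>0$ and weights $w_d>0$, and put
$$\gamma_j(a,x)=e^{\theta x-\theta^2u_j/2}\sum_{d:\,j(d)=j}w_d\,\psi_{d,\theta}(a).$$
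For $\kappa\ge0$ define
$$\begin{aligned}Q_J(a,x)&=\gamma_J(a,x)-\kappa a,\\ Q_j(a,x)&=\gamma_j(a,x)+\mathbb E_0\max_{a\le a'\le1}Q_{j+1}(a',x+B_{j+1}-B_j).\end{aligned}$$
Let $\ell_j(x)$ maximise $Q_j(\cdot,x)$ on $[0,1]$. Then
$$A_j=\max_{k\le j}\ell_k(B_k),\quad\text{with }\kappa\text{ chosen so that }\mathbb E_0A_J=\alpha, \tag{5}$$
maximises the weighted power $\sum_dw_d\beta^A_d(\theta)$.

## 6 Power under unrestricted adaptation

Fix $0<\iota<F(1)$. We measure the cost of flexibility by the largest loss of power against an investigator who knew the eventual design from the start:
$$\Delta(\varphi)=\sup_{d:\,I_d\ge\iota}\ \sup_{\theta\ge0}\ \limsup_{n\to\infty}\big[\Phi(\theta\sqrt{I_d}-z)-\beta_{n,d}(\theta)\big].$$
Tests that are lossless at a planned design do badly by this measure. By Corollary 1, their power tends to zero if the trial is shortened. Theorem 5 shows that, as $\alpha\to0$,
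$$\inf_{\varphi\text{ valid}}\Delta(\varphi)=\frac{4\log z+O(1)}{\sqrt{2\pi}\,z}\sim\frac{\log\log(1/\alpha)}{\sqrt{\pi\log(1/\alpha)}},$$
and that the test (1) attains this expansion. If nothing but survival is recorded and $F$ is known, the constant is 2 instead of 4. The lower bound with constant 4 also holds for known $F$. Surrogate information therefore doubles the leading term.

Theorem 5 also gives a power guarantee under arbitrary data-dependent rules. For a log hazard ratio of about $-2\theta/\sqrt n$, the trial needs $n(z+C\sqrt{\log z})^2/\theta^2$ deaths, however it was steered. To first order this is the requirement of a fixed design.

## 7 Discussion

The difficulty found by Bauer and Posch belongs to the testing problem itself. Without a model for the interim information, a trial must give up either late events or part of its level at the planned date. Patient-wise separation is optimal for the first choice, and (5) is optimal for the second. Theorem 3 also shows why [10, 11] need a structural assumption.

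The lower bounds concern unplanned adaptations and levels that hold uniformly over the null hypothesis, which includes all tests that are valid in finite samples. They do not cover tests tailored to one prespecified rule, or tests whose level holds only in the limit for each fixed law. Theorem 3 does not quantify how much conservatism a given small $\eta$ requires.

We have assumed simple 1:1 randomisation and administrative censoring. Theorem 2 extends to dropout that is independent of $(Z,T)$, by conditioning on the dropout time in its proof.

Theorem 5 is an expansion for small $\alpha$ and is not meant as a numerical approximation at conventional levels. There the test (1) is conservative, and the tests of Section 5.2 are preferable when one adaptation suffices. For a fixed level and arbitrarily many adaptations, we have characterised the valid tests but have not found the optimum explicitly.

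## Appendix

### A.1 Finite-sample results

We first show that any forecast of a patient's history can be hidden in the baseline measurement.

**Lemma 1.** *Let $(Z,W,X,\zeta)$ have a law in which $\zeta$ is uniform on $[0,1)$ and independent of $Z$, and $W$ is uniform and independent of $(Z,X,\zeta)$. For a measure-preserving map $g$ of $[0,1)$, let $P_g$ be the law obtained by drawing $(Z,W)$ as before and then drawing $X$ from its conditional law given $Z$ and $\zeta=g(W)$.*

*Consider a rule that would be feasible if each $\zeta_i$ were disclosed at entry. The rejection probability of any test under this rule is at most the supremum over $g$ of its rejection probability under $P_g$ and the feasible rule that uses $g(W_i)$ in place of $\zeta_i$.*

*Proof.* Let $\Xi_0,\dots,\Xi_{K-1}$ be independent uniform variables and put
$$g(w)=Kw+\Xi_{\lfloor Kw\rfloor}\pmod 1 .$$
Every realisation of $g$ preserves Lebesgue measure. Given $W_1,\dots,W_n$ with distinct values $\lfloor KW_i\rfloor$, the variables $g(W_i)$ are independent and uniform. Two of these values coincide with probability at most $n^2/K$.

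After averaging over $g$, the joint law of $(Z_i,W_i,X_i,g(W_i))_{i\le n}$ is therefore within $n^2/K$ in total variation of that of $(Z_i,W_i,X_i,\zeta_i)_{i\le n}$. The test decision is the same function of these two arrays and $\xi$. Let $K\to\infty$. ∎

The laws of $(Z,X)$ and $(Z,W)$ are unchanged under $P_g$. Since the histories lie in a standard Borel space, we may take $X$ to be a function of $(Z,\zeta)$. With this choice, Lemma 1 applies to every prescient rule.

**Theorem 1.**

*(a) A test covered by a spending martingale for $P$ has level $\alpha$ under $P$ and every prescient rule.*

*(b) Let all dates be restricted to a finite set containing 1. Under $P$, let $W$ be uniform and independent of $(Z,X)$. Suppose a test has level $\alpha$ for all feasible rules and all laws with the same $(Z,X)$- and $(Z,W)$-marginals as $P$. Then it is covered by a spending martingale for $P$.*

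*If the test does not use $W$, the condition in (b) is equivalent to being covered by a spending martingale that does not use $W$.*

*Proof.* (a) Let $k^*$ be the number of recruited patients. Since $R_{k+1}$ is $\mathcal G_k$-measurable, (S3) makes $A_{k\wedge k^*}(1)$ a nonnegative $(\mathcal G_k)$-supermartingale. By (S2),
$$\mathbb E\varphi_n\le\mathbb EA_{k^*}(\tau)\le\mathbb EA_{k^*}(1)\le\alpha . \tag{6}$$

(b) For $k=n,n-1,\dots,0$, define $A_k(t)$ as the largest of the following numbers, or as 0 if there are none:

- the test decisions with these $k$ patients at end dates in $[r_k,t]$;
- if $k<n$, the $P$-averages of $A_{k+1}(t)$ for entry dates $r_{k+1}\in[r_k,t]$.

Covering, (S1), (S3) and monotonicity in $t$ follow by backward induction. Note that $A_{k+1}(t)=0$ when $r_{k+1}>t$.

The rule that takes a maximising option in $A_k(1)$ after each patient is prescient, and its rejection probability is $A_0(1)$. By Lemma 1 this is at most $\alpha$.

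If the test does not use $W$, neither does this construction. For such functions, (S3) depends only on the law of $(Z,X)$, and (a) gives the converse. ∎

**Theorem 2.** *For every $n$, every law in $H_0$ and every prescient rule, $\mathbb E\,\mathcal E\le1$. Hence $1\wedge\mathcal E^{-1}$ is a valid $p$-value, and $\varphi_n^*$ has level $\alpha$.*

*Proof.* Put
$$A_k(t)=\alpha\int_0^t\!\!\int\prod_{i\le k}\Big(1+\varepsilon_i\tanh\frac{\vartheta a_i(t')}{\sqrt n}\Big)\nu(d\vartheta)\,dt' .$$
The factors are positive, so (S1) and (S2) hold.

Given the earlier records and the entry date, $a_i(t')$ is a nondecreasing function of $T_i$ alone. Under $H_0$, every bounded nondecreasing $f$ satisfies
$$\mathbb E[\varepsilon f(T)]=\tfrac12\big(\mathbb E[f(T)\mid Z=1]-\mathbb E[f(T)\mid Z=0]\big)\le0 .$$
Each new factor thus has conditional mean at most 1, and (S3) follows from Tonelli's theorem.

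Finally, $1+\varepsilon\tanh x=e^{\varepsilon x}/\cosh x\ge e^{\varepsilon x-x^2/2}$ for $\varepsilon=\pm1$. Hence $\alpha\mathcal E\le A_{k^*}(\tau)$, and the last two inequalities in (6) apply. ∎

### A.2 Asymptotic expansions

Define
$$m_i(t)=\Lambda(T_i\wedge s_i(t))-\mathbb 1\{T_i\le s_i(t)\},\qquad S^\circ(t)=\frac1{\sqrt n}\sum_i\varepsilon_im_i(t).$$
The score $m_i(t)$ is nondecreasing in $T_i$ and bounded in absolute value by $b=1\vee\Lambda(1)$. Under $P^\circ$ and a fixed design, $-m_i$ is a compensated counting process. It has mean zero and
$$\mathbb E\,m_i(t)m_i(t')=F(s_i(t\wedge t')). \tag{7}$$
Sums of the $\varepsilon_im_i$ are thus jointly asymptotically normal by Lindeberg's theorem.

The likelihood ratio of $P^\circ_{n,\theta}$ to $P^\circ$ for the data at date $t$ is
$$L_{n,\theta}(t)=\prod_i\Big(1-\frac{\varepsilon_i\theta}{\sqrt n}\Big)^{\mathbb 1\{T_i\le s_i(t)\}}\exp\Big(\frac{\varepsilon_i\theta}{\sqrt n}\Lambda(T_i\wedge s_i(t))\Big).$$
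For a fixed design, Taylor expansion gives
$$\log L_{n,\theta}(t)=\theta S^\circ(t)-\theta^2I_d(t)/2+o_P(1), \tag{8}$$
uniformly for bounded $\theta$. The factors are independent, have mean 1 and equal $1+O(n^{-1/2})$. Hence $L_{n,\theta}$ has bounded second moments, which gives uniform integrability and contiguity. The same facts hold for a single cohort.

For a general rule, let $D(t)$ count the deaths up to date $t$ and put
$$I_n(t)=\frac1n\sum_iF(s_i(t)),\qquad M_n(t)=\frac1{\sqrt n}\sum_i\big(\varepsilon_im_i(t)-\mathbb E[\varepsilon_im_i(t)\mid\mathcal G_{i-1}]\big).$$
The functions $I_n$ and $I_d$ are nondecreasing and $\bar\lambda$-Lipschitz.

**Lemma 2.** *Fix $\theta$. The quantities*
$$S-S^\circ,\quad S-\theta I_n-M_n,\quad V-I_n,\quad D/n-I_n,\quad n^{-1}\sum_i(a_i-m_i)^2$$
*tend to zero in $L^1$, uniformly over dates $t$, laws in $\mathcal A_{n,\theta}$ and prescient rules. The same holds with all sums restricted to one cohort.*

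*Proof.* Let $\delta_i=\sup_{s\le1}|\hat\Lambda_i(s)-\Lambda(s)|$. It is $\mathcal G_{i-1}$-measurable and bounds $|a_i-m_i|$.

The pooled cumulative hazard $\Lambda_n$ is within $O(n^{-1/2})$ of $\Lambda$ on $[0,1]$. Let $Y(s)=\#\{j<i:T_j\ge s\}$, which is binomial with success probability bounded away from zero. The process $\hat\Lambda_i-\int\mathbb 1\{Y>0\}\,d\Lambda_n$ is a martingale with predictable variation $\int Y^{-1}\mathbb 1\{Y>0\}\,d\Lambda_n$ [24, Section IV.1]. Both $\mathbb E[Y^{-1}\mathbb 1\{Y>0\}]$ and $P(Y(1)=0)$ are $O(1/i)$. Doob's inequality gives $\mathbb E\delta_i^2\le C/i$.

This proves the claim for $n^{-1}\sum(a_i-m_i)^2$, and also $V-n^{-1}\sum m_i^2\to0$.

Given $T_i\wedge1$, the mean of $\varepsilon_i$ is $O(n^{-1/2})$ uniformly. So $\varepsilon_i(a_i-m_i)$ has $\mathcal G_{i-1}$-conditional mean $O(\delta_in^{-1/2})$. By orthogonality of martingale differences,
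$$\mathbb E|S-S^\circ|\le\frac Cn\sum_i\mathbb E\delta_i+\Big(\frac1n\sum_i\mathbb E\delta_i^2\Big)^{1/2}\to0 .$$

In arm $\varepsilon$ we have $P(T\le s)=(1-\varepsilon\theta/\sqrt n)\,\mathbb E\Lambda(T\wedge s)$. As $s_i(t)$ is $\mathcal G_{i-1}$-measurable,
$$\mathbb E[\varepsilon_im_i(t)\mid\mathcal G_{i-1}]=\theta n^{-1/2}F(s_i(t))+O(1/n).$$
This gives $S^\circ=\theta I_n+M_n+O(n^{-1/2})$. Both $m_i(t)^2$ and $\mathbb 1\{T_i\le s_i(t)\}$ have conditional mean $F(s_i(t))+O(n^{-1/2})$. Averages of bounded martingale differences vanish in $L^2$, which gives the remaining claims. ∎

### A.3 Two-stage designs

For $\theta\ge0$, the function $\psi_{d,\theta}$ in (4) is continuous, increasing and concave on $[0,1]$. It is strictly concave if $\theta v_d>0$.

Let $C_{n,d}$ be the conditional rejection probability of $\varphi_n$ under $P^\circ$ and design $d$, given the complete records of the first cohort. It depends on these records only through the data at $\tau_d$. Let $B_{n,j}$ be the first cohort's part of $S^\circ(t_j)$.

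**Lemma 3.** *Every subsequence has a further subsequence along which $(C_{n,d},B_{n,j})_{d,j}$ converges in law under $P^\circ$ to some $(C_d,B_j)_{d,j}$. Let $\mathcal H_j$ be generated by $B_1,\dots,B_j$ and the $C_d$ with $j(d)\le j$. Then:*

*(i) For bounded $\mathcal H_j$-measurable $C$, we have $\mathbb E[C\mid B_1,\dots,B_J]=\mathbb E[C\mid B_1,\dots,B_j]$.*

*(ii) For $\theta\ge0$ and $j=j(d)$, along this subsequence,*
$$\limsup_n\beta_{n,d}(\theta)\le\mathbb E_\theta\,\psi_{d,\theta}\big(\mathbb E[C_d\mid B_1,\dots,B_j]\big).$$

*Proof.* The subsequence exists by tightness.

(i) For each real $\vartheta$, the first cohort's likelihood ratios at $t_1,\dots,t_J$ form a martingale with respect to its observed data. Test this identity against bounded continuous functions and pass to the limit, using (8) and uniform integrability. This gives
$$\mathbb E[e^{\vartheta(B_{j+1}-B_j)}\mid\mathcal H_j]=e^{\vartheta^2(u_{j+1}-u_j)/2}.$$
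So each increment is independent of the preceding $\mathcal H_j$. By iteration, the increments after $j$ are jointly independent of $\mathcal H_j$.

(ii) Let $L^{(1)}$ and $L^{(2)}$ be the likelihood ratios of the two cohorts. For $\kappa\ge0$ we have $\varphi_nL^{(2)}\le\kappa\varphi_n+(L^{(2)}-\kappa)_+$. Hence
$$\beta_{n,d}(\theta)\le\mathbb E\big[L^{(1)}\psi_n(C_{n,d})\big],\qquad\psi_n(a)=\inf_{\kappa\ge0}\big\{\kappa a+\mathbb E(L^{(2)}-\kappa)_+\big\}.$$
For the lognormal limit of $L^{(2)}$, this infimum equals $\psi_{d,\theta}(a)$ by the Neyman–Pearson lemma. Therefore $\limsup\psi_n\le\psi_{d,\theta}$ pointwise. This holds uniformly, since $\psi_n$ is monotone and $\psi_{d,\theta}$ is continuous.

The upper limit of the power is thus at most $\mathbb E[e^{\theta B_j-\theta^2u_j/2}\psi_{d,\theta}(C_d)]$. Apply Jensen's inequality given $B_1,\dots,B_j$. ∎

**Theorem 3.** *Let the menu consist of $d$ and $d'$, with $\tau_d<\tau_{d'}$ and $v_d,v_{d'}\ge0$. Suppose that, for some $\eta\in(0,1)$, the tests $\varphi_n$ have asymptotic level $\alpha$ over $\mathcal N_\eta$ and all feasible choices at $t_0$. Suppose also that $\beta_{n,d}(0)\to\alpha$ and $\beta_{n,d'}(0)\to\alpha$.*

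*Then (2) holds for all $\theta\ge0$. If the test is lossless at $d$, then (3) holds for all $\theta\ge0$.*

*Proof.* **Step 1: a weak forecast.** Write $T=F^{-1}(U)$ with $U$ uniform. Give $(U,\zeta)$ the density $\chi(u-\zeta)$ on the unit square, where
$$\chi(x)=1+\eta\sum_{l\ge1}2^{-l}\cos(2\pi lx).$$
Let $Z$, $W$ and $(U,\zeta)$ be independent. Under each law $P_g$ of Lemma 1, $(W,U)$ has density $\chi(u-g(w))$. Hence $P_g\in\mathcal N_\eta$.

Let $\mathcal I_n$ be generated by the $(Z_i,\zeta_i)$ of the first cohort, and put $\Gamma_n=C_{n,d'}-C_{n,d}$. Choose $d'$ exactly when $\mathbb E[\Gamma_n\mid\mathcal I_n]>0$. The rejection probability is then
$$\beta_{n,d}(0)+\mathbb E\big(\mathbb E[\Gamma_n\mid\mathcal I_n]\big)_+ ,$$
which is at most $\alpha+o(1)$ by Lemma 1. Since $\beta_{n,d}(0)\to\alpha$ and $\mathbb E\Gamma_n\to0$, we obtain
$$\mathbb E\big|\mathbb E[\Gamma_n\mid\mathcal I_n]\big|\to0 . \tag{9}$$

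**Step 2: deconvolution.** All sums in this step run over the first cohort. Fix $\omega_1,\omega_2\in\mathbb R$ and $\delta>0$, and write
$$f_i(U_i)=\omega_1m_i(t_1)+\omega_2m_i(t_2).$$
The $f_i$ are uniformly bounded and have uniformly bounded variation. Their Fourier coefficients are therefore uniformly $O(1/|l|)$. So their Fourier partial sums $p_i$ of some fixed degree satisfy $\|f_i-p_i\|_2\le\delta$ for all $i$ and $n$.

No Fourier coefficient of $\chi$ vanishes. Dividing by these coefficients gives uniformly bounded real trigonometric polynomials $q_i$ with $\mathbb E[q_i(\zeta_i)\mid U_i]=p_i(U_i)$.

Given all $(Z_i,W_i,U_i)$, the $\zeta_i$ are independent. A Taylor expansion of each factor and the law of large numbers yield
$$\mathbb E\Big[e^{\mathrm i\sum\varepsilon_iq_i(\zeta_i)/\sqrt n}\,\Big|\,(Z_i,W_i,U_i)_i\Big]=e^{\mathrm i\sum\varepsilon_ip_i(U_i)/\sqrt n-\sigma_n^2/2}+o_P(1),$$
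where $\sigma_n^2=n^{-1}\sum\mathbb E\operatorname{Var}(q_i(\zeta_i)\mid U_i)$ is nonrandom and bounded.

Multiply by $\Gamma_n$ and take expectations. The left side tends to zero by (9). Hence
$$\mathbb E\big[\Gamma_ne^{\mathrm i\sum\varepsilon_ip_i(U_i)/\sqrt n}\big]\to0 .$$
Replacing $p_i$ by $f_i$ changes this expectation by at most $\delta$, because $|\Gamma_n|\le1$ and the signs are independent. As $\delta$ is arbitrary,
$$\mathbb E\big[\Gamma_ne^{\mathrm i(\omega_1B_{n,1}+\omega_2B_{n,2})}\big]\to0 . \tag{10}$$

**Step 3: the limit experiment.** Take any subsequence as in Lemma 3. By (10), uniqueness of Fourier transforms and Lemma 3(i),
$$\mathbb E[C_{d'}\mid B_1,B_2]=\mathbb E[C_d\mid B_1,B_2]=\mathbb E[C_d\mid B_1]=:A(B_1),\qquad\mathbb E_0A=\alpha .$$
Let $Y\sim N(\theta\sqrt v,1)$ be independent of $B_1\sim N(\theta u_1,u_1)$. By Lemma 3(ii), the limiting power under either design is at most the probability of the region $\{\Phi(-Y)\le A(B_1)\}$, with $v=v_d$ or $v=v_{d'}$ respectively. This region has size $\alpha$, so the Neyman–Pearson lemma gives (2).

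If the test is lossless at $d$, the region is most powerful for $v=v_d$. By the uniqueness part of that lemma, it equals almost surely
$$\big\{B_1+\sqrt{v_d}\,Y\ge z\sqrt{u_1+v_d}\big\}.$$
Its probability for $v=v_{d'}$ is the right side of (3). ∎

**Theorem 4.** *Consider a finite menu with all $v_d>0$.*

*(a) Let $\varphi_n$ have asymptotic level $\alpha$ over $\mathcal N$ and all feasible choices at $t_0$. Every subsequence has a further subsequence and a conditional error process $A$ with $\limsup_n\beta_{n,d}(\theta)\le\beta^A_d(\theta)$ for all $d$ and $\theta\ge0$.*

*(b) For every continuous conditional error process $A$ there are tests with $\beta_{n,d}(\theta)\to\beta_d^A(\theta)$ for all $d$ and $\theta\ge0$. They have level $\alpha$ for every $n$, every law in $H_0^=$ and every prescient choice at $t_0$. The power function of any conditional error process is a pointwise limit of those of continuous ones.*

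*(c) The process (5) is well defined and continuous. Its test from (b) maximises $\limsup_n\sum_dw_d\beta_{n,d}(\theta)$ among all tests in (a).*

*Proof.* (a) The choice of a design that maximises $C_{n,d}$ is prescient. By Lemma 1, $\mathbb E\max_dC_{n,d}\le\alpha+o(1)$. In the limit of Lemma 3, put
$$A_j=\mathbb E\Big[\max_{d:\,j(d)\le j}C_d\ \Big|\ B_1,\dots,B_J\Big].$$
This sequence is nondecreasing and $\mathbb E_0A_J\le\alpha$. By Lemma 3(i), $A_j$ depends only on $B_1,\dots,B_j$. Lemma 3(ii) gives the power bound.

(b) Let $\hat A_j$ be $A_j$ evaluated at the first cohort's parts of $S(t_1),\dots,S(t_j)$. Let $\mu_j$ be the average of $\hat A_j$ over all sign vectors of the first cohort. The scores $a_i$ do not involve the signs and are held fixed. With $\hat A_0=\mu_0=0$ and $0/0=1$, define
$$\tilde A_j=\sum_{k\le j}\frac{\mu_k\wedge\alpha-\mu_{k-1}\wedge\alpha}{\mu_k-\mu_{k-1}}\,(\hat A_k-\hat A_{k-1}).$$
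The coefficients lie in $[0,1]$ and do not involve the signs. So $\tilde A_j$ is nondecreasing and computable at $t_j$, and the sign average of $\tilde A_J$ is $\mu_J\wedge\alpha$.

Let $p_d$ be the one-sided sign-flip $p$-value of the second cohort's part $S_2$ of $S(\tau_d)$. Reject if $p_d\le\tilde A_{j(d)}$.

Under $H_0^=$, the signs are independent of the survival times. Condition on $\xi$, the first cohort's records and the second cohort's survival times. The rejection probability is then at most $\tilde A_{j(d)}\le\tilde A_J$. Moreover $\mathbb E\tilde A_J=\mathbb E(\mu_J\wedge\alpha)\le\alpha$. This proves the level.

For the power, fix $d$ and work first under $P^\circ$. Replacing $a_i$ by $m_i$ changes each sign-flipped sum by a term with conditional variance $n^{-1}\sum(a_i-m_i)^2$, which vanishes by Lemma 2. By (7), the law of large numbers and Lindeberg's theorem, the sign-flip laws converge in probability to those of $(B_1,\dots,B_J)$ and $N(0,v_d)$. Hence $\mu_J\to\mathbb E_0A_J\le\alpha$ and $p_d-\Phi(-S_2/\sqrt{v_d})\to0$ in probability. Also
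$$0\le\hat A_j-\tilde A_j\le\hat A_J-\tilde A_J,\qquad\mathbb E(\hat A_J-\tilde A_J)=\mathbb E(\mu_J-\alpha)_+\to0 .$$
By contiguity these approximations persist under $P^\circ_{n,\theta}$. There, by Lemma 2, the cohort statistics converge to $(B_j)$ with drift $\theta$ and an independent $N(\theta v_d,v_d)$ variable. This gives (4).

For a general $A$, approximate each $A_j$ in $L^1$ by a continuous function with values in $[0,1]$. Take running maxima and, if necessary, rescale so that the last mean is $\alpha$. The powers converge by bounded convergence.

(c) By backward induction, $Q_j$ is strictly concave in $a$ and jointly continuous in $(a,x,\kappa)$. Concavity is preserved because
$$\max_{a\le a'\le1}Q_j(a',x)=Q_j(a\vee\ell_j(x),x)$$
is concave in $a$. Continuity follows by dominated convergence. The maximiser $\ell_j$ is therefore unique and continuous in $(x,\kappa)$.

A second backward induction shows that every adapted nondecreasing sequence $A$ in $[0,1]$, with $A_0=0$, satisfies
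$$\mathbb E_0\Big[\sum_{k\ge j}\gamma_k(A_k,B_k)-\kappa A_J\ \Big|\ B_1,\dots,B_j\Big]\le Q_j(A_j,B_j)\le Q_j\big(A_{j-1}\vee\ell_j(B_j),B_j\big).$$
Equality holds for the running maximum in (5). That process thus maximises $\sum_dw_d\beta^A_d(\theta)-\kappa\mathbb E_0A_J$.

Its mean $\mathbb E_0A_J$ is continuous in $\kappa$ and equals 1 at $\kappa=0$. Comparison with $A\equiv0$ shows that it is at most $\sum_dw_d/\kappa$. So some $\kappa>0$ gives mean $\alpha$, and the corresponding process is optimal under the constraint. Parts (a) and (b) complete the proof. ∎

**Corollary 1.** *Let the test in Theorem 4(a) be lossless at $d$. Then $\beta_{n,d'}(\theta)\to0$ for all $\theta\ge0$ and all $d'$ in the menu with $\tau_{d'}<\tau_d$.*

*Proof.* As in Step 3 of Theorem 3, uniqueness in the Neyman–Pearson lemma forces
$$A_{j(d)}=\Phi\big((B_{j(d)}-z\sqrt{I_d})/\sqrt{v_d}\big).$$
For $j<j(d)$, its conditional essential infimum given $B_1,\dots,B_j$ is zero. Since $A_j\le A_{j(d)}$, we get $A_j=0$. ∎

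### A.4 Unrestricted adaptation

**Theorem 5.** *Let $\lambda$ also be bounded away from zero on $[0,1]$, and let $0<\iota<F(1)$. There are $C$ and $\alpha_0>0$, depending only on $F$ and $\iota$, such that the following hold for $\alpha<\alpha_0$.*

*(a) $\Delta(\varphi^*)\le(4\log z+C)/(\sqrt{2\pi}\,z)$.*

*(b) Every sequence of tests with asymptotic level $\alpha$ over $\mathcal N$ and all feasible rules has $\Delta(\varphi)\ge(4\log z-C)/(\sqrt{2\pi}\,z)$.*

*(c) If $W$ is available to neither rules nor tests, the infimum of $\Delta$ under the level requirement of (b) is within $C/z$ of $2\log z/(\sqrt{2\pi}\,z)$.*

*(d) For every $\theta>0$, with the supremum taken over $\mathcal A_{n,\theta}$ and all prescient rules,*
$$\limsup_n\ \sup P\Big(\varphi_n^*=0,\ \frac{D(\tau)}n\ge\iota\vee\frac{(z+C\sqrt{\log z})^2}{\theta^2}\Big)\le\frac1z .$$

*Proof.* Throughout, $z$ is large and $h=z^{-2}$. Constants depend only on $F$ and $\iota$.

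**A sufficient condition for rejection.** For $\iota/2\le v\le2$ and $0\le c\le2z$, the formula for $e$ gives
$$e(c\sqrt v,v)\ge(2z)^{-1}\exp(c^2/2-4/\iota). \tag{11}$$
Mills' inequality gives $1/\alpha\le2\sqrt{2\pi}\,ze^{z^2/2}$. Put $C_0=4/\iota+3$ and
$$c=z+(4\log z+C_0)/z .$$
Then $h\,e(c\sqrt v,v)>1/\alpha$.

The function $e$ is jointly convex and increasing in $s$. Let bars denote averages over an interval of length $h$ in $[0,\tau]$. By Jensen's inequality, $\mathcal E\ge h\,e(\bar S,\bar V)$. Therefore
$$\iota/2\le\bar V\le2\quad\text{and}\quad\bar S\ge c\sqrt{\bar V}\quad\Longrightarrow\quad\varphi_n^*=1 . \tag{12}$$

**(a)** Use the interval $[\tau_d-h,\tau_d]$, noting that $\tau_d\ge\iota/\bar\lambda>h$. Let $\bar I$ be the average of $I_d(t)$ over it. By Lemma 2 and (7), $\bar V\to\bar I$ in probability and $\bar S$ converges in law to $N(\theta\bar I,w)$. Here $w$ is the double average of $I_d(t\wedge t')$, so
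$$I_d-\bar\lambda h\le w\le\bar I\le I_d .$$
Put $y=\theta\sqrt{I_d}$. By (12), the lower limit of the power is at least $\Phi(k_1y-k_2c)$, where $k_1=\bar I/\sqrt{wI_d}$ and $k_2=\sqrt{\bar I/w}$ are both $1+O(z^{-2})$.

Write $k_1y-k_2c=k_1(y-c)+(k_1-k_2)c$. Since $\sup_x|\Phi(k_1x)-\Phi(x)|=O(|k_1-1|)$, the bound equals $\Phi(y-c)+O(1/z)$ uniformly in $y$. Finally, $\Phi(y-z)-\Phi(y-c)\le(c-z)/\sqrt{2\pi}$.

**(b)** Fix a small $\delta\in(0,1/2)$. For $(x,t)\in[1-\delta,1]^2$, consider the design with accrual function $G(r)=(r/\delta)\wedge x$ and end date $t$. Its information is
$$I(x,t)=\int_0^xF(t-\delta y)\,dy .$$
By (7), the statistics $S^\circ(\tau_d)/\sqrt{I_d}$ of finitely many such designs converge under $P^\circ$ to jointly normal $Y_d\sim N(0,1)$ with correlations
$$\rho_{dd'}=\frac{I(x\wedge x',t\wedge t')}{\sqrt{I(x,t)I(x',t')}} .$$
Choose $\delta$ so small that $I\ge\iota$ and $\rho_{dd'}\ge1/2$ on the square. Both partial derivatives of $\log I$ are bounded below there by a positive constant. Hence, for some $c'>0$,
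$$1-\rho_{dd'}\ge c'(|x-x'|+|t-t'|).$$
Restrict $(x,t)$ to a grid of mesh $h$ with $N\asymp z^4$ points. Then
$$\max_d\sum_{d'}e^{-z^2(1-\rho_{dd'})/4}\le C . \tag{13}$$

All these designs can be run on one sequence of records. Let $\varphi_{n,d}$ be the resulting decisions and $\Psi=\max_d\varphi_{n,d}$. A prescient rule achieves $\Psi$: at each grid value of $x$, it stops recruiting if some grid date would give rejection, and ends the trial on that date. By Lemma 1, $\mathbb E\Psi\le\alpha+o(1)$ under $P^\circ$.

Take $\theta_d=z/\sqrt{I_d}$, at which the benchmark power is $1/2$. The corresponding likelihood ratios $L_{n,d}$ converge jointly in law to $L_d=e^{zY_d-z^2/2}$. Put $x_0=(\log N)/z$, $c_1=z+x_0$ and $K=e^{zc_1-z^2/2}$. By the Cauchy–Schwarz inequality,
$$\frac1N\sum_d\beta_{n,d}(\theta_d)\le\frac1N\sum_d\mathbb E\big[L_{n,d}\mathbb 1\{L_{n,d}>K\}\big]+\frac{\sqrt{\mathbb E\Psi}}N\Big\|\sum_dL_{n,d}\mathbb 1\{L_{n,d}\le K\}\Big\|_2 . \tag{14}$$
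The first term tends to $\Phi(-x_0)$. The norm tends to its Gaussian counterpart by bounded convergence.

To bound the latter, fix $d,d'$ and put $\rho=\rho_{dd'}$ and $\sigma^2=2(1+\rho)$. The number $q=(z\sigma^2-2c_1)/\sigma$ satisfies $q\ge z\rho-x_0\ge z/4$. Therefore
$$\begin{aligned}\mathbb E\big[L_dL_{d'}\mathbb 1\{Y_d+Y_{d'}\le2c_1\}\big]&=e^{z^2\sigma^2/2-z^2}\,\Phi(-q)\\&\le\frac4z\exp\Big(-z^2+2zc_1-\frac{c_1^2}{1+\rho}\Big)\\&\le\frac{4N}z\exp\Big(\frac{z^2}2-\frac{z^2(1-\rho)}4\Big).\end{aligned}$$
The last step uses $1/(1+\rho)\ge1/2+(1-\rho)/4$ and $e^{zx_0}=N$.

By (13), the squared norm is at most $CN^2z^{-1}e^{z^2/2}$ in the limit. Since $\alpha\le z^{-1}e^{-z^2/2}$, the second term of (14) has upper limit $O(1/z)$. Consequently
$$\Delta(\varphi)\ge\frac12-\Phi(-x_0)-O(1/z)=\frac{4\log z+O(1)}{\sqrt{2\pi}\,z}.$$

**(c)** For the lower bound, repeat (b) with $x=1$, so that $N\asymp z^2$. Ending at the first grid date on which the test rejects is feasible, so Lemma 1 is not needed.

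For the upper bound, reject if
$$\int_0^{\sqrt n/2}L_{n,\vartheta}(\tau)\,\nu(d\vartheta)\ge1/\alpha .$$
When only survival is recorded, a patient at risk has calendar-time intensity $\lambda(t-R_i)$ under any feasible rule. Then $L_{n,\vartheta}$ is the stochastic exponential of the martingale $\vartheta S^\circ$. It is a nonnegative supermartingale, so the test has level $\alpha$.

By (8) and monotone convergence in the range of integration, the lower limit of its power is at least $P(e(\Sigma,I_d)>1/\alpha)$, where $\Sigma\sim N(\theta I_d,I_d)$. By (11), this is at least $\Phi(\theta\sqrt{I_d}-z-(2\log z+C_0)/z)$.

**(d)** Consider the at most $z^2$ intervals $[(k-1)h,kh]$ in $[0,1]$. On each, $\bar M_n$ is a sum of $n$ martingale differences bounded by $2b/\sqrt n$. By Azuma's inequality, with probability at least $1-1/z$, all these averages exceed $-b\sqrt{24\log z}$.

Apply Lemma 2 at the finitely many endpoints, at date 1, and to the interval averages. On the event $D(\tau)\ge\iota n$, with probability tending to one, $[0,\tau]$ contains one of the intervals. As $D$ is monotone and $I_n$ is Lipschitz, the last such interval has
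$$\bar I_n\ge D(\tau)/n-2\bar\lambda h-o_P(1).$$
On it, $\bar V=\bar I_n+o_P(1)$ and $\bar S=\theta\bar I_n+\bar M_n+o_P(1)$. Hence
$$\frac{\bar S}{\sqrt{\bar V}}\ge\theta\sqrt{D(\tau)/n}\,\big(1-O(z^{-2})\big)-b\sqrt{48\iota^{-1}\log z}-o_P(1),$$
uniformly over laws and rules. Take $C\ge b\sqrt{48/\iota}+1$. If $\theta\sqrt{D(\tau)/n}\ge z+C\sqrt{\log z}$, the right side exceeds $c$ with probability tending to one, and (12) gives rejection. ∎
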